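# The exact order of multivariate sampling, differential and falsified expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krivoshein and Skopina bounded the $L_p$-error of sampling-type expansions with a matrix dilation from above, for $p\ge2$. We first strengthen their inequality under weaker hypotheses and obtain sharp rates for every dilation matrix. Our main result then replaces the upper bound by a two-sided estimate for each individual function. It gives a necessary and sufficient condition for the errors at $r+1$ consecutive levels to be equivalent to a modulus of smoothness. In one variable, for regular compactly supported schemes, the equivalence holds for some $r$ unless the operators are projections onto nested spaces.

## 1. Setting and earlier results

Let $M$ be an integer $d\times d$ matrix whose eigenvalues exceed $1$ in modulus. Put
$$m=|\det M|,\qquad h_j=\|M^{-j}\|,\qquad Jf=f(M\cdot).$$
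Throughout, $1/p+1/q=1$, $\langle x\rangle=1+|x|$ and $e_\xi(x)=e^{2\pi\mathrm i\xi\cdot x}$. The space $\Pi_n$ consists of the polynomials of degree at most $n$, on $\mathbb R^d$ or on $\mathbb Z^d$. "Periodic" means $\mathbb Z^d$-periodic.

Given a function $\varphi$ and a linear functional $\lambda$, define
$$Af(k)=\lambda(f(\cdot+k)),\qquad Sc=\sum_{k\in\mathbb Z^d}c(k)\varphi(\cdot-k),$$
$$A_j=AJ^{-j},\qquad S_j=J^jS,\qquad Q_j=S_jA_j .$$
A point value, a combination of derivatives, and a local average as $\lambda$ give the sampling, differential and falsified expansions of [1], respectively. Fix $n\ge1$ and write
$$E_j(f)=\|f-Q_jf\|_p,\qquad \omega_j(f)=\sup_{|M^jt|\le1}\|\Delta_t^nf\|_p ,$$
where $\Delta_tf=f(\cdot+t)-f$.

The main theorem of [1] (Theorem 4) treats $2\le p\le\infty$ and functionals whose symbol grows at most like $|\xi|^N$. Under Strang–Fix and compatibility conditions of order $n$, it gives
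$$E_j(f)^q\lesssim h_j^{nq}\int_{|M^{*-j}\xi|<\delta}|\xi|^{nq}|\hat f|^q+h_j^{\gamma q}\int_{|M^{*-j}\xi|\ge\delta}|\xi|^{\gamma q}|\hat f|^q .\tag{1}$$
Here $\gamma>N+d/p$, or $\gamma=N$ if $p=\infty$. Suppose $M$ is isotropic (diagonalizable, with eigenvalues of equal modulus) and $\hat f=O(|\xi|^{-s-d/q})$ with $s>N+d/p$. The resulting rate is $h_j^{\min(n,s)}$, with an extra factor $j^{1/q}$ when $s=n$.

The strongest later results known to me are the following.

* The same rates were extended to more kernels in [2, 3]; see [5, Theorem A].
* Kolomoitsev and Skopina [4, 5] proved upper bounds for $1\le p\le\infty$ in terms of $\omega_j$ and best approximations. They obtained lower bounds in special cases.
* Kolomoitsev and Lomako [6], and Kolomoitsev [7], added a discrete term to the modulus. They proved direct estimates and inverse estimates of weak type, which involve all coarser levels.
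* Acar and Draganov [8] proved a two-term converse inequality for univariate sampling operators in the uniform norm. Draganov [9] treats univariate Kantorovich operators.
* Kolomoitsev [10, 11] recently proved strong converse inequalities for univariate sampling and Kantorovich operators in Banach lattices, under additional hypotheses on the operator. For example, the general theorem of [11] assumes a converse inequality on the approximating space, which is then checked for kernels such as the Bochner–Riesz kernel.

These converse theorems give sufficient conditions. Theorems 2 and 3 below give necessary and sufficient ones. To my knowledge they are new even for $d=1$.

## 2. Results

### The Fourier estimate

Let $\mathcal L_p$ be the space of $\varphi$ with $\sum_k|\varphi(\cdot+k)|\in L_p(\mathbb T^d)$. Let $X$ be the Lorentz space $L_{q,p}$ if $2\le p<\infty$, and $X=L_1$ if $p=\infty$. With $\gamma$ as in (1), put $w(t)=t^n$ for $0\le t\le1$ and $w(t)=t^\gamma$ for $t\ge1$.

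**Theorem 1.** Let $2\le p\le\infty$, $\varphi\in\mathcal L_p$ and $\lambda(f)=\int\hat f\mu$, where $|\mu(\xi)|\lesssim\langle\xi\rangle^N$ and $N\ge0$. Assume that, for some $\delta\in(0,1/2)$,
$$|1-\hat\varphi(\xi)\mu(\xi)|+\sum_{l\ne0}|\hat\varphi(\xi+l)|\lesssim|\xi|^n\qquad(|\xi|<\delta).\tag{2}$$
If $\langle\xi\rangle^N\hat f\in L_1$, then, with $C$ independent of $f$ and $j$,
$$E_j(f)\le C\,\big\|w(|M^{*-j}\xi|)\hat f(\xi)\big\|_X .\tag{3}$$
If $\hat f\in L_q$ and $\hat f=O(|\xi|^{-s-d/q})$ at infinity, with $s>N+d/p$, then for every $M$ and $j\ge1$,
$$E_j(f)\le C_f\begin{cases}h_j^{\min(n,s)},&s\ne n,\\ h_j^n\,j^{1/p},&s=n,\ p<\infty,\\ h_j^n\,j,&s=n,\ p=\infty.\end{cases}\tag{4}$$
For $p<\infty$ and $\hat f=\langle\xi\rangle^{-s-d/q}$, the modulus $\omega_j(f)$ is bounded below by a positive multiple of the rate in (4).

The hypotheses of [1, Theorem 4] imply (2) by Taylor's formula, with $\mu=\overline{\widehat{\tilde\varphi}}$ as in the proof there. The assumption in [1] that $\sum_l|\hat\varphi(\cdot+l)|^q$ is bounded is not needed. Since $L_q\subset X$, inequality (3) implies (1). For $2<p<\infty$ it lowers the critical factor from $j^{1/q}$ to $j^{1/p}$.

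### The two-sided estimate

Now let $1\le p\le\infty$. Put $\square=[0,1)^d$ and $|f|_k=\|f\|_{L_p(\square+k)}$, and define
$$Y=\{f:|f|_k=O(\langle k\rangle^n)\},\qquad \mathcal W_t=\Big\{f:\sum_k\langle k\rangle^n\|f\|_{L_t(\square+k)}<\infty\Big\}.$$
A sequence is *moderate* if it is $O(\langle k\rangle^n)$. Write $\Phi_\xi=Se_\xi$.

We assume that $\varphi\in\mathcal W_p$, that $\lambda(1)=1$, and that $Q_0\pi=\pi$ for $\pi\in\Pi_{n-1}$. The last assumption is the spatial form of the Strang–Fix and compatibility conditions. We consider two cases.

**(K) Falsified (Kantorovich) expansions.** Here $\lambda(f)=\int f\psi$ with $\psi\in\mathcal W_q$. Every $f\in L_p$ is admissible. Put $\sigma_j=0$ and
$$\mathcal F_r=\{u\in Y:\ u=Q_0u=\dots=Q_ru\}.$$

**(D) Sampling and differential expansions.** Here $\lambda(f)=\sum_{|\beta|\le N}a_\beta D^\beta f(0)$. We assume that $\varphi$ has stable shifts, that is, $\Phi_\xi\ne0$ for every $\xi\in\mathbb R^d$.

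An everywhere defined $f\in L_p$ is admissible if $A_if\in\ell_p$ at the levels concerned and, when $N\ge1$, $f$ is $C^N$ near the nodes. Fix $\eta\in C_c^\infty$ with $\eta*\pi=\pi$ on $\Pi_{n-1}$. Following the idea of [6, 7], put
$$\sigma_j(f)=m^{-j/p}\|A(f_j-\eta*f_j)\|_{\ell_p},\qquad f_j=J^{-j}f.$$
This quantity does not involve $\varphi$. Let $\mathcal F_r$ consist of all $u$ such that
$$u=Q_0F=\dots=Q_rF$$
for some $F\in C^\infty$ with moderate data $A_0F,\dots,A_rF$.

In both cases put $\mathcal F=\bigcap_r\mathcal F_r$.

A *Bloch wave* is a nonzero function $e_\xi v$ with $\xi\in\mathbb R^d\setminus\mathbb Z^d$ and $v\in Y$ periodic. Set
$$\mathcal H_p=\begin{cases}\{(\theta\cdot x)^n:\theta\in\mathbb R^d\setminus\{0\}\},&1<p<\infty,\\ \{\text{nonzero homogeneous polynomials of degree }n\},&p=1,\infty.\end{cases}$$
An *obstruction* is either a Bloch wave or a function $H+v$ with $H\in\mathcal H_p$ and $v\in Y$ periodic.

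**Theorem 2.** Consider the estimate
$$\sum_{i=j}^{j+r}E_i(f)\ \asymp\ \omega_j(f)+\sum_{i=j}^{j+r}\sigma_i(f),\tag{$*_r$}$$
required uniformly in $j\ge0$ and admissible $f$.

* (a) The upper bound in $(*_r)$ always holds.
* (b) For each $r\ge0$, $(*_r)$ holds if and only if $\mathcal F_r$ contains no obstruction.
* (c) $(*_r)$ holds for some $r$ if and only if $\mathcal F$ contains no Bloch wave and no element of $\mathcal H_p$.

In case (D) with $p=\infty$, only the "if" parts of (b) and (c) are asserted.

When $(*_r)$ holds, $E_j(f)=O(\epsilon_j)$ is equivalent to $\omega_j(f)+\sigma_j(f)=O(\epsilon_j)$ for every positive sequence with $\epsilon_{j+1}\lesssim\epsilon_j$. This includes the saturation rate $h_j^n$. For such operators, the last assertion of Theorem 1 also shows that (4) is sharp for $p<\infty$.

In case (D), $\Phi_\xi\in\mathcal F_0$ for every $\xi$. Thus a single level never suffices there when $p<\infty$.

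### Explicit criteria

Call a scheme *regular* in either of the following situations:

* case (K);
* case (D) with $\varphi\in C^N$ compactly supported, $N<n$, and either $N=0$ or $M$ isotropic.

**Theorem 3.** Let the scheme be regular.

* (a) $\mathcal F$ consists of the functions $u=Sc$, with $c$ moderate, such that $Q_ju=u$ for all $j\ge0$.
* (b) Let $1<p<\infty$ or $d=1$. If
$$|1-\lambda(\Phi_\xi)|\gtrsim\operatorname{dist}(\xi,\mathbb Z^d)^n,\tag{5}$$
then $(*_r)$ holds for some $r$. In case (K), condition (5) is equivalent to the one-level estimate $E_j(f)\asymp\omega_j(f)$.
* (c) Let $d=1$ and $1\le p\le\infty$. Suppose that $\varphi$ and $\lambda$ are compactly supported and that $n$ is the exact order, meaning $Q_0x^n\ne x^n$. Then exactly one of the following holds: $(*_r)$ is true for some $r$, or $Q_0\varphi=Q_1\varphi=\varphi$.

For point sampling, the exceptions in (c) are precisely the interpolatory refinable functions.

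## 3. Proof of Theorem 1

We use real interpolation and the Hausdorff–Young–Paley inequality [12]. The latter says that the Fourier transform maps $X(\mathbb R^d)$ boundedly into $L_p$, and $X(\mathbb T^d)$ boundedly into $\ell_p$. The norm of $X$ scales like that of $L_q$, so it suffices to prove (3) for $j=0$.

Put $G=w(|\xi|)\hat f$. Split $f=f'+f''$, with spectra in $|\xi|<\delta$ and $|\xi|\ge\delta$.

For $|\xi|<\delta$ we have $\Phi_\xi=\sum_l\hat\varphi(\xi+l)e_{\xi+l}$. Also $Q_0f'=\int_{|\xi|<\delta}\hat f\mu\,\Phi_\xi\,d\xi$. Hence the Fourier transform of $f'-Q_0f'$ is $UG$, where
$$UG(\xi+l)=|\xi|^{-n}\big(\delta_{l0}-\mu(\xi)\hat\varphi(\xi+l)\big)G(\xi)\qquad(|\xi|<\delta,\ l\in\mathbb Z^d),$$
and $UG=0$ elsewhere. By (2), $U$ is bounded on $L_1$ and on $L_\infty$, hence on $X$. Thus $E_0(f')\lesssim\|G\|_X$.

Clearly $\|f''\|_p\lesssim\|G\|_X$. Up to reflection, $Af''$ is the sequence of Fourier coefficients of
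$$VG(\xi)=\sum_{l:\,|\xi+l|\ge\delta}\frac{\mu(\xi+l)}{w(|\xi+l|)}\,G(\xi+l).$$
By Hölder's inequality, $V:L_t(\mathbb R^d)\to L_t(\mathbb T^d)$ is bounded if $(\gamma-N)\frac t{t-1}>d$. It is also bounded for $t=1$. For $p<\infty$ this covers all $t$ near $q$. So $V$ is bounded from $X(\mathbb R^d)$ to $X(\mathbb T^d)$ in every case. Since $S:\ell_p\to L_p$ is bounded for $\varphi\in\mathcal L_p$ [13, Theorem 2.1], we get $\|Q_0f''\|_p\lesssim\|G\|_X$. This proves (3).

For (4), choose $\gamma<s$, put $h=h_j$, and use $w(|M^{*-j}\xi|)\le w(h|\xi|)$. We may assume $h$ is small. A fixed large ball $|\xi|\le R$ contributes $O(h^n)$. The region $|\xi|\ge1/h$ contributes $O(h^s)$, already in $L_q$. What remains is
$$h^n\big\||\xi|^{n-s-d/q}\mathbf 1_{R<|\xi|<1/h}\big\|_X .$$
The $L_q$ norm gives the claim if $s\ne n$ or $p=\infty$. Otherwise the decreasing rearrangement of the function inside is at most $C(1+t)^{-1/q}\mathbf 1_{t<Ch^{-d}}$. Its $L_{q,p}$ norm is $O(\log^{1/p}(1/h))$, and $\log(1/h_j)\asymp j$ for large $j$.

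Finally, let $\hat f=\langle\xi\rangle^{-s-d/q}$ and $\hat F=(2\sin\pi h\xi_1)^n\hat f$. Since $f$ is radial, $\|F\|_p\le\omega_j(f)$. Choose a nonzero smooth $\kappa\ge0$ supported within distance $1/16$ of $(1/4,0,\dots,0)$, and put $\hat F_\nu=\kappa(2^{-\nu}\cdot)\hat F$.

These spectra are disjoint. Interpolation between $p=2$ and $p=\infty$ therefore gives $\sum_\nu\|F_\nu\|_p^p\lesssim\|F\|_p^p$. For $1\le2^\nu\le1/h$ we have $\hat F_\nu\ge0$, and Nikolskii's inequality gives
$$\|F_\nu\|_p\gtrsim2^{-\nu d/p}|F_\nu(0)|\gtrsim h^n2^{\nu(n-s)}.$$
Summing over these $\nu$ proves the lower bound. ∎

## 4. Three lemmas

Let $\ell^1_n$ be the convolution algebra of sequences with $\sum_l\langle l\rangle^n|t_l|<\infty$. Call a linear operator $T:Y\to Y$ *localized* if it commutes with integer translations and
$$|Tf|_k\le\sum_lt_l|f|_{k+l}\quad\text{for some nonnegative }t\in\ell_n^1.\tag{6}$$
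Localized operators form an algebra and are bounded on $L_p$. If $T$ is localized, so is $J^iTJ^{-i}$ for $i\ge0$. Indeed, $M^i\mathbb Z^d\subset\mathbb Z^d$, and the image of a unit cube under $M^{\pm i}$ is covered by a bounded number of unit cubes.

Identify a sequence with the step function constant on each $\square+k$. For $\psi\in\mathcal W_q$ put
$$B_\psi f(k)=\int f(x+k)\psi(x)\,dx .$$
By Hölder's inequality $B_\psi$ is localized. Since $\varphi\in\mathcal W_p$, the operator $S$ satisfies (6) on moderate sequences.

The first lemma is a standard Jackson estimate; compare [14].

**Lemma 4.** If $T$ is localized and annihilates $\Pi_{n-1}$, then $\|Tf\|_p\lesssim\omega_0(f)$ for $f\in L_p$.

*Proof.* By the equivalence of the modulus and the $K$-functional [12, Ch. 5, Theorem 4.12], followed by mollification, there is a smooth $g$ with
$$\|f-g\|_p+\sum_{|\alpha|=n}\|D^\alpha g\|_p\lesssim\omega_0(f).$$
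Let $\pi_y$ be the Taylor polynomial of $g$ of degree $n-1$ at $y$. For $y\in\square+k$,
$$|Tg|_k\le\sum_lt_l\,\|(g-\pi_y)(y+\cdot)\|_{L_p(l+[-1,1]^d)}.$$
The integral form of the remainder gives $\|(g-\pi_y)(y+z)\|_{L_p(dy)}\lesssim|z|^n\omega_0(f)$. Taking $L_p(dy)$ norms in the display yields $\|Tg\|_p\lesssim\sum_lt_l\langle l\rangle^n\omega_0(f)$. Also $\|T(f-g)\|_p\lesssim\omega_0(f)$. ∎

Let $\tau^l$ be the shift $c\mapsto c(\cdot+l)$, and let $\nabla^\alpha$ be the mixed forward difference with unit steps. Write $\|\nabla^nc\|_p=\sum_{|\alpha|=n}\|\nabla^\alpha c\|_p$. We need the discrete Taylor formula
$$\tau^l=\sum_{|\beta|<n}\binom l\beta\nabla^\beta+\sum_{|\alpha|=n}R_{l,\alpha}\nabla^\alpha .\tag{7}$$
Here $R_{l,\alpha}$ is a finite combination of shifts whose coefficients have $\ell_1$ norm $O(\langle l\rangle^n)$.

To prove (7), note that a Laurent polynomial $F$ with exponents in $[-L,L]^d$ telescopes as $F(\mathbf 1)+\sum_i(z_i-1)F_i$. Each $F_i$ has exponents in the same cube, and its coefficient norm is at most $L$ times that of $F$. Apply this $n$ times to $z^l$. The terms of degree below $n$ in $z-\mathbf 1$ must form its Taylor polynomial at $\mathbf 1$.

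**Lemma 5.** If $S\Pi_{n-1}\subset\Pi_{n-1}$, then $\omega_0(Sc)\lesssim\|\nabla^nc\|_p$ for $c\in\ell_p$.

*Proof.* The operators $\Delta_y^nS$, $|y|\le1$, annihilate $\Pi_{n-1}$ and satisfy (6) with one common sequence $t$. For each $k$, subtract from $c$ the polynomial $k+l\mapsto\sum_{|\beta|<n}\binom l\beta\nabla^\beta c(k)$. By (7),
$$|\Delta_y^nSc|_k\le\sum_lt_l\sum_{|\alpha|=n}|R_{l,\alpha}\nabla^\alpha c(k)|.$$
Now take $\ell_p$ norms. ∎

A *mask* is an operator $W=\sum_lw_l\tau^l$ with $(w_l)\in\ell_n^1$ that annihilates $\Pi_{n-1}$. Its symbol is defined by $We_\xi=\widehat W(\xi)e_\xi$.

For a mask, $\sum_lw_l\binom l\beta=0$ when $|\beta|<n$. Hence (7) gives $W=\sum_{|\alpha|=n}W_\alpha\nabla^\alpha$, where each $W_\alpha$ has $\ell_1$ coefficients. Put
$$z_i(\xi)=e^{2\pi\mathrm i\xi_i}-1,\qquad P_W(z)=\sum_{|\alpha|=n}\widehat W_\alpha(0)z^\alpha .$$
For $H$ homogeneous of degree $n$, we obtain
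$$\widehat W=\sum_\alpha\widehat W_\alpha z^\alpha,\qquad WH=\sum_\alpha\widehat W_\alpha(0)D^\alpha H,\qquad W(\theta\cdot k)^n=n!\,P_W(\theta).\tag{8}$$

**Lemma 6.** Suppose that no $e_\xi$ with $\xi\notin\mathbb Z^d$, and no $H\in\mathcal H_p$, is annihilated by all masks of a given family. Then finitely many of them satisfy
$$\|\nabla^nc\|_p\lesssim\sum_\nu\|W_\nu c\|_p\qquad(c\in\ell_p).$$

*Proof.* Let $\mathbb A$ be the Wiener algebra of absolutely convergent Fourier series. Its elements act on every $\ell_p$ as multipliers, and we use the same letter for a symbol and its operator. Fix a smooth $\chi$ equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Let $\chi_\varepsilon$ be the periodization of $\chi(\cdot/\varepsilon)$.

By compactness of the normalized elements of $\mathcal H_p$, we can choose finitely many $W_\nu$ with no common zero in $\mathcal H_p$. We claim that, for small $\varepsilon$ and $b=\chi_\varepsilon c$,
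$$\|\nabla^nb\|_p\lesssim\sum_\nu\|W_\nu c\|_p.\tag{9}$$

*Case $p=1,\infty$.* By (8), the matrix $(\widehat W_{\nu,\alpha}(0))$ is injective. So one maximal minor of $(\widehat W_{\nu,\alpha}(\xi))$ is nonzero near $0$. Cramer's rule and the local Wiener lemma give $\chi_\varepsilon z^\alpha=\sum_\nu g_{\alpha\nu}\widehat W_\nu$ with $g_{\alpha\nu}\in\mathbb A$. This proves (9).

*Case $1<p<\infty$.* The forms $P_\nu=P_{W_\nu}$ have no common zero in $\mathbb R^d\setminus\{0\}$. Since $z(\xi)=2\pi\mathrm i\xi+O(|\xi|^2)$, we have $\sum_\nu|P_\nu(z(\xi))|^2\asymp|\xi|^{2n}$ near $0$. For a small fixed $\varepsilon_0$, the functions
$$\chi(\xi/\varepsilon_0)\,\frac{z^\alpha\,\overline{P_\nu(z)}}{\sum_{\nu'}|P_{\nu'}(z)|^2},\qquad|\alpha|=n,$$
therefore satisfy Mikhlin's condition. The periodization of an $L_p(\mathbb R^d)$ multiplier supported in $(-\frac12,\frac12)^d$ is an $\ell_p$ multiplier [15, Proposition 2.1]. Hence
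$$\|\nabla^nb\|_p\le C_0\sum_\nu\|P_\nu(\nabla)b\|_p,$$
with $C_0$ independent of $\varepsilon<\varepsilon_0/2$.

For $F\in\mathbb A$ we have $\|(F-F(0))\chi_\varepsilon\|_{\mathbb A}\to0$. Indeed, the coefficients $\varepsilon^d\hat\chi(\varepsilon k)$ are bounded in $\ell_1$, and their difference with any fixed shift tends to zero in $\ell_1$. As $b=\chi_{2\varepsilon}b$, it follows that
$$\|(W_\nu-P_\nu(\nabla))b\|_p\le o(1)\,\|\nabla^nb\|_p\qquad(\varepsilon\to0).$$
For small $\varepsilon$ this term can be absorbed, and (9) follows.

Now fix $\varepsilon$. The support of $1-\chi_\varepsilon$ is a compact subset of $\mathbb T^d\setminus\{0\}$. After adding finitely many masks, the symbols $\widehat W_\nu$ have no common zero on it. Wiener's lemma gives $1-\chi_\varepsilon=\sum_\nu g_\nu\widehat W_\nu$ with $g_\nu\in\mathbb A$. Thus $\|c-b\|_p\lesssim\sum_\nu\|W_\nu c\|_p$, which together with (9) proves the lemma. ∎

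## 5. A criterion for families of localized operators

**Proposition 7.** Let $B=B_\psi$, where $\psi\in\mathcal W_q$ and $\int\psi=1$. Let $\mathcal T$ be a family of localized operators that annihilate $\Pi_{n-1}$, and suppose $T_0=I-SB$ belongs to $\mathcal T$. Let $\mathcal N\subset Y$ be their common kernel. Then some finite subfamily satisfies
$$\omega_0(f)\lesssim\sum_T\|Tf\|_p\qquad(f\in L_p)\tag{10}$$
if and only if $\mathcal N$ contains no obstruction.

*Proof of sufficiency.* The operator $B$ preserves the leading part of every polynomial of degree at most $n$. So it is bijective on $\Pi_{n-1}$, and $S$ is its inverse there.

Consider $I-BS$ and the operators $B_\zeta TS$, where $T\in\mathcal T$ and $\zeta$ is bounded and supported in $\square$. They commute with shifts, satisfy (6) and annihilate $\Pi_{n-1}$. Hence they are masks. If all of them annihilate a moderate sequence $c$, then $Sc\in\mathcal N$ and $BSc=c$.

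If they annihilate $e_\xi$ with $\xi\notin\mathbb Z^d$, then $Se_\xi$ is a Bloch wave in $\mathcal N$.

If they annihilate $H\in\mathcal H_p$, they also annihilate $BH$. Then $SBH=H-T_0H$ lies in $\mathcal N$. The function $T_0H$ is periodic, because $H(\cdot+k)-H\in\Pi_{n-1}$. So $SBH$ is an obstruction.

Both possibilities are excluded, so Lemma 6 applies. For $c=Bf$ we have
$$(I-BS)c=BT_0f,\qquad B_\zeta TSc=B_\zeta(Tf-TT_0f).$$
(This use of iterates is familiar from strong converse inequalities [16].) Hence $\|\nabla^nc\|_p$ is bounded by a constant times a finite sum of norms $\|Tf\|_p$. Finally, Lemma 5 gives
$$\omega_0(f)\le2^n\|T_0f\|_p+\omega_0(Sc)\lesssim\|T_0f\|_p+\|\nabla^nc\|_p .$$

*Proof of necessity.* For $g\in C_c^\infty$ put $g_\varepsilon=g(\varepsilon\cdot)$, $0<\varepsilon\le1$. For every $y\in\mathbb R^d$,
$$\Big\|\sup_{|x|\le\sqrt d}|g_\varepsilon(k+y+x)-g_\varepsilon(k)|\Big\|_{\ell_p(k)}\le C_g\,\varepsilon^{-d/p}\min(1,\varepsilon\langle y\rangle).\tag{11}$$
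Indeed, only $O(\varepsilon^{-d})$ terms are nonzero, and each is $O(\min(1,\varepsilon\langle y\rangle))$.

*Bloch waves.* Let $u=e_\xi v\in\mathcal N$ be a Bloch wave, with $\xi_1\notin\mathbb Z$, say. Take $g=1$ near $0$ and $f_\varepsilon=g_\varepsilon u$. Then $\|f_\varepsilon\|_p\gtrsim\varepsilon^{-d/p}$.

If $T$ is localized and $Tu=0$, then $|Tf_\varepsilon|_k=|T((g_\varepsilon-g_\varepsilon(k))u)|_k$. By (6), (11) and dominated convergence, $\|Tf_\varepsilon\|_p=o(\varepsilon^{-d/p})$. This applies to every $T\in\mathcal T$. It also applies to $\nabla_1^n-(e^{2\pi\mathrm i\xi_1}-1)^nI$, which shows that $\omega_0(f_\varepsilon)\gtrsim\varepsilon^{-d/p}$. So (10) fails.

*Polynomial obstructions.* Let $u=H+v\in\mathcal N$ with $H\in\mathcal H_p$ and $v$ periodic. Choose $\beta$ with $|\beta|=n$ and $D^\beta H\ne0$. Define the constant-coefficient operators
$$\Lambda=\frac{D^\beta}{D^\beta H},\qquad\Gamma_\alpha=D^\alpha-(D^\alpha H)\Lambda\quad(|\alpha|=n).$$
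Then $\Lambda H=1$ and $\Gamma_\alpha H=0$. As in periodic homogenization, we use a test function with a corrector:
$$f_\varepsilon=g_\varepsilon+v\,\Lambda g_\varepsilon .$$

Taylor expansion at $k$ gives, with some $\pi_k\in\Pi_{n-1}$,
$$f_\varepsilon(x)=\pi_k(x)+\Lambda g_\varepsilon(k)\,u(x-k)+\sum_{|\alpha|=n}\Gamma_\alpha g_\varepsilon(k)\frac{(x-k)^\alpha}{\alpha!}+\mathcal R_k(x).$$
Here $\mathcal R_k$ is the remainder after the Taylor polynomial of degree $n$ of $g_\varepsilon$, plus $v\,(\Lambda g_\varepsilon-\Lambda g_\varepsilon(k))$. The integral form of the remainder and (11), applied to the $n$th derivatives of $g$, give
$$\big\|\,|\mathcal R_k|_{k+l}\big\|_{\ell_p(k)}\le C_g\,\varepsilon^{n-d/p}\langle l\rangle^n\min(1,\varepsilon\langle l\rangle).$$
Thus $\big\|\,|T\mathcal R_k|_k\big\|_{\ell_p(k)}=o(\varepsilon^{n-d/p})$ for every localized $T$. Passing to the limit in Riemann sums, we find for $T\in\mathcal T$ that
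$$\limsup_{\varepsilon\to0}\varepsilon^{d/p-n}\|Tf_\varepsilon\|_p\le C_T\sum_\alpha\|\Gamma_\alpha g\|_p,$$
with $C_T$ independent of $g$.

Since $\nabla^\beta v=0$, the same expansion gives $\varepsilon^{d/p-n}\|\nabla^\beta f_\varepsilon\|_p\to\|D^\beta g\|_p$. By Lemma 4, $\|\nabla^\beta f_\varepsilon\|_p\lesssim\omega_0(f_\varepsilon)$. So (10) would imply
$$\|\Lambda g\|_p\le C\sum_\alpha\|\Gamma_\alpha g\|_p\qquad(g\in C_c^\infty).\tag{12}$$
This inequality is false in each range of $p$.

* Let $1<p<\infty$, so that $H=(\theta\cdot x)^n$. The symbols of the $\Gamma_\alpha$ vanish at $\theta$, and that of $\Lambda$ does not. Take $g=e_{t\theta}g_0$ with a fixed nonzero $g_0\in C_c^\infty$, and let $t\to\infty$. The left side has order $t^n$, while the right side is $O(t^{n-1})$.
* Let $p=\infty$ (compare [17]). Take $g=H(x)\chi(t^{-1}\log|x|)$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. The left side is at least $1$, while the right side is $O(1/t)$.
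* Let $p=1$. We use Ornstein's theorem [18] in the vector form [19, Theorem 1.3]. If two homogeneous constant-coefficient systems of the same order satisfy $\|\Lambda g\|_1\le C\|\Gamma g\|_1$ on test functions, then $\Lambda=L\Gamma$ for a real-linear map $L$. Identifying $\mathbb C$ with $\mathbb R^2$, this contradicts $\Gamma H=0$ and $\Lambda H=1$. ∎

## 6. Proof of Theorem 2

We have $E_{j+i}(f)=m^{-j/p}E_i(J^{-j}f)$, and likewise for $\omega$ and $\sigma$. So we may take $j=0$. Also $\omega_i\lesssim\omega_0$, since the $h_i$ are bounded. We shall check that
$$E_0\lesssim\omega_0+\sigma_0,\qquad\sigma_0\lesssim E_0+\omega_0.\tag{13}$$
These bounds prove (a). They also show that $(*_r)$ is equivalent to
$$\omega_0(f)\lesssim\sum_{i=0}^rE_i(f).\tag{14}$$

### Part (b), case (K)

Here (13) follows from Lemma 4. The family $\mathcal T_r=\{I-Q_i:0\le i\le r\}$ has common kernel $\mathcal F_r$. Proposition 7 proves (b).

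### Part (b), case (D)

The $Q_i$ are not bounded operators on $L_p$. We replace them by a localized family.

**Step 1: a dual function** (compare [13]). For bounded $\zeta$ supported in $\square$, the convolution $B_\zeta S$ has symbol $\int\Phi_\xi\zeta$. By stability and compactness, finitely many such symbols have no common zero. Wiener's lemma in $\ell_n^1$ then gives convolutions $C_\nu$ with coefficients in $\ell_n^1$ such that $\sum_\nu C_\nu B_{\zeta_\nu}S=I$.

Thus $B=\sum_\nu C_\nu B_{\zeta_\nu}$ equals $B_\psi$ for some $\psi\in\mathcal W_\infty$, and $BS=I$ on moderate sequences. For $\pi\in\Pi_{n-1}$ we get $B\pi=BSA\pi=A\pi$. In particular $\int\psi=1$.

Put $B_i=BJ^{-i}$ and $P_i=S_iB_i$. For admissible $f$,
$$B_if-A_if=B_i(f-Q_if),\qquad(I-P_i)f=(I-P_i)(f-Q_if).\tag{15}$$
The operator $\tilde Af=A(\eta*f)$ is localized. Both $B-\tilde A$ and $I-P_0$ annihilate $\Pi_{n-1}$. Now (13) follows from Lemma 4, (15) and the identities
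$$I-Q_0=(I-P_0)+S(B-\tilde A)+S(\tilde A-A),\qquad A-\tilde A=(A-B)+(B-\tilde A).$$

**Step 2: relations between levels.** For $0\le b\le r$ let
$$Z_b=\{(\lambda(J^{-i}\pi))_{i=b}^r:\pi\in\Pi_N\}\subset\mathbb C^{r-b+1}.$$
If $x\in M^{-b}\mathbb Z^d$, then the vector $(A_iF(M^ix))_{i=b}^r$ lies in $Z_b$. To see this, take for $\pi$ the Taylor polynomial of $F(x+\cdot)$.

For a node $x\in M^{-r}\mathbb Z^d$, let $b(x)$ be the least $b\ge0$ with $M^bx\in\mathbb Z^d$. Taylor polynomials can be prescribed independently on this discrete set. So every choice of vectors in $Z_{b(x)}$, one for each node, is the data of a smooth function.

For each $b$, choose a basis of the annihilator of $Z_b$. For $\rho$ in this basis, let $R_\rho f$ be the step function with value
$$\sum_{i=b}^r\rho_i\,B_if(M^ix)\quad\text{on }x+M^{-b}\square,\qquad x\in M^{-b}\mathbb Z^d.$$
Then $R_\rho=J^bB_{\psi_\rho}J^{-b}$ with $\psi_\rho=\sum_i\rho_im^{i-b}\psi(M^{i-b}\cdot)$. Hence $R_\rho$ is localized.

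Let $\mathcal T_r$ consist of all the $R_\rho$ and of $I-P_0,\dots,I-P_r$. Its common kernel is $\mathcal F_r$. Indeed, the equations $R_\rho u=0$ say exactly that $B_iu=A_iF$, $0\le i\le r$, for some smooth $F$. The equations $u=P_iu$ then say that $u=Q_iF$. Conversely, $u=Q_iF$ implies $B_iu=A_iF$ and $u=P_iu$. In particular, $\mathcal T_r$ annihilates $\Pi_{n-1}$.

**Step 3: sufficiency.** The data of an admissible $f$ satisfy all the relations $\rho$. So (15) gives
$$\sum_{T\in\mathcal T_r}\|Tf\|_p\lesssim\sum_{i=0}^rE_i(f).\tag{16}$$
If $\mathcal F_r$ contains no obstruction, Proposition 7 yields (14).

**Step 4: necessity for $p<\infty$.** Assume (14), and let $f\in C_c^\infty$ and $\varepsilon>0$. At each node $x$, project the vector $(B_if(M^ix))_{i=b(x)}^r$ orthogonally onto $Z_{b(x)}$. Then replace the resulting vectors by $0$ outside a sufficiently large ball. This produces finitely supported sequences $c_0,\dots,c_r$ with
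$$\sum_i\|c_i-B_if\|_p\le C\sum_\rho\|R_\rho f\|_p+\varepsilon .$$

Add to $f$ finitely many smooth bumps with suitable Taylor polynomials at the nodes and very small supports. We obtain $F\in C_c^\infty$ with $A_iF=c_i$ and $\|F-f\|_p<\varepsilon$. Then
$$E_i(F)\le\varepsilon+\|f-P_if\|_p+C\|B_if-c_i\|_p .$$
Apply (14) to $F$ and let $\varepsilon\to0$. This proves (10) for $\mathcal T_r$ on $C_c^\infty$, and by density on $L_p$. By Proposition 7, $\mathcal F_r$ contains no obstruction.

### Part (c)

Necessity follows from (b), since $\mathcal F\subset\mathcal F_r$.

For sufficiency, note that $\mathcal F$ is a linear space containing $\Pi_{n-1}$. It is invariant under integer translations. It is also invariant under $J^{-1}$, because $J^{-1}\mathcal F_{r+1}\subset\mathcal F_r$.

Suppose $H+v\in\mathcal F$, with $H\in\mathcal H_p$ and $v$ periodic. The function $v_i=J^{-i}v$ is $M^i\mathbb Z^d$-periodic. By the properties just listed, $v_i(\cdot+k)-v_i\in\mathcal F$ for all $k\in\mathbb Z^d$. For a nontrivial character $\chi$ of $\mathbb Z^d/M^i\mathbb Z^d$, summation over this group gives
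$$\sum_k\overline{\chi(k)}\,v_i(\cdot+k)=\sum_k\overline{\chi(k)}\,\big(v_i(\cdot+k)-v_i\big)\in\mathcal F .$$
This function is either zero or a Bloch wave, so it is zero. Hence $v_i$ is $\mathbb Z^d$-periodic.

It follows that $v$ is invariant under the dense group $\bigcup_iM^{-i}\mathbb Z^d$, so $v$ is constant. Then $H\in\mathcal F$, contrary to the hypothesis.

Thus $\mathcal F$ contains no obstruction. Apply Proposition 7 to $\bigcup_r\mathcal T_r$, whose common kernel is $\mathcal F$. Only finitely many operators occur in (10). So (16), which is trivial in case (K), gives (14) for some $r$. ∎

## 7. Proof of Theorem 3

**(a)** Only case (D) needs proof. There it is enough to show that each $u\in\mathcal F$ satisfies $Q_bu=u$ for all $b\ge0$. The other inclusion holds because the data of a $C^N$ function at finitely many levels are the data of a smooth function.

We have $u=Sc$ with $c$ moderate, so $u\in C^N$ and $u(x)=O(\langle x\rangle^n)$. Fix $x\in M^{-b}\mathbb Z^d$. For each $r\ge b$, the polynomials $\pi\in\Pi_N$ with
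$$B_iu(M^ix)=\lambda(J^{-i}\pi)\qquad(b\le i\le r)$$
form a nonempty affine space. These spaces decrease with $r$, so one $\pi$ works for all $i\ge b$.

Let $\pi_0$ be the Taylor polynomial of degree $N$ of $u(x+\cdot)$. Since $N<n$, the functionals $\lambda$ and $\int(\cdot)\psi$ agree on $\Pi_N$. By dominated convergence,
$$\lambda(J^{-i}(\pi-\pi_0))=\int\big(u(x+M^{-i}y)-\pi_0(M^{-i}y)\big)\psi(y)\,dy=o(h_i^N).$$

Let $K=\{P\in\Pi_N:\lambda(J^{-i}P)=0\text{ for all }i\ge0\}$. This finite-dimensional space is invariant under $J^{-1}$, hence also under $J$. By the Cayley–Hamilton theorem,
$$\|P\|_*=\sum_{0\le i<\dim\Pi_N}|\lambda(J^{-i}P)|$$
is a norm on $\Pi_N/K$. The norm of $J^i$ on this quotient is $O(\|M^i\|^N)$. Therefore
$$\|\pi-\pi_0\|_*\lesssim\|M^i\|^N\,\|J^{-i}(\pi-\pi_0)\|_*=\|M^i\|^N\,o(h_i^N).$$
The right side tends to $0$ if $N=0$ or $M$ is isotropic. So $\pi-\pi_0\in K$. Since $x$ was arbitrary, $B_bu=A_bu$, and $u=S_bB_bu=Q_bu$.

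**(b)** The operator $W=I-AS$ is a mask with symbol $1-\lambda(\Phi_\xi)$. By (8), this symbol equals $(2\pi\mathrm i)^nP_W(\xi)+o(|\xi|^n)$ near $0$. So (5) says exactly that $W$ annihilates no $e_\xi$ with $\xi\notin\mathbb Z^d$ and no $H\in\mathcal H_p$.

If $u=Q_0u$, then $WAu=0$. If such a $u$ is a Bloch wave, $Au$ is a nonzero multiple of $e_\xi$. If $u=H+v$, then $Au\in H+\Pi_{n-1}$. Thus (5) excludes obstructions from $\mathcal F$, and in case (K) from $\mathcal F_0$.

Conversely, in case (K), $We_\xi=0$ gives the obstruction $\Phi_\xi\in\mathcal F_0$, and $WH=0$ gives the obstruction $Q_0H\in\mathcal F_0$. Theorem 2 completes the proof.

**(c)** Suppose $(*_r)$ fails for every $r$. Since $x^n\notin\mathcal F$, Theorem 2(c) gives a Bloch wave $u=e_\xi v\in\mathcal F$. After changing $\xi$ by an integer, we may assume that $v$ has nonzero mean. Put $\xi_i=M^{-i}\xi$ and
$$u_i(x)=\sum_{k=0}^{m^i-1}e^{-2\pi\mathrm i\xi_ik}\,u(M^{-i}(x+k))=e_{\xi_i}(x)\sum_{k=0}^{m^i-1}v(M^{-i}(x+k)).$$
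Then $u_i\in\mathcal F$. The last sum is periodic with nonzero mean, so $u_i\ne0$. By (a), $u_i=Q_0u_i=\lambda(u_i)\Phi_{\xi_i}$. Hence $\Phi_{\xi_i}\in\mathcal F$ for every $i$.

Fix $j\in\{0,1\}$ and put $g=\varphi-Q_j\varphi$, a compactly supported function. For almost every $x$, the trigonometric polynomial
$$t\mapsto\sum_ke^{2\pi\mathrm ikt}g(x-k)=(I-Q_j)\Phi_t(x)$$
vanishes at the distinct points $\xi_i\to0$. It is therefore identically zero, and $g=0$.

Conversely, suppose $Q_0\varphi=Q_1\varphi=\varphi$. The identity $Q_0\varphi=\varphi$ shows that $Q_j$ fixes every $\varphi(M^j\cdot-k)$. The identity $Q_1\varphi=\varphi$, iterated, shows that $\varphi$ is a finite combination of these functions. So $E_j(\varphi)=0$ for all $j$, whereas $\omega_0(\varphi)>0$. Thus $(*_r)$ fails for every $r$. ∎

## 8. Two examples

**The falsified expansion of [1, Example III].** Let $\varphi(x)=\prod_i(1-|x_i|)_+$, let $\lambda$ be the average over a ball centred at $0$, and let $n=2$. The numbers $\lambda(\varphi(\cdot-k))$ are nonnegative, sum to $1$, and are positive at the coordinate unit vectors. Hence
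$$\operatorname{Re}(1-\lambda(\Phi_\xi))\gtrsim\sum_i(1-\cos2\pi\xi_i),$$
and (5) holds. For every dilation matrix, every $1<p<\infty$ and every $f\in L_p$, we conclude that
$$\|f-Q_jf\|_p\asymp\sup_{|M^jt|\le1}\|\Delta_t^2f\|_p .$$
For $d\ge2$ and $M=2I$, the polynomial $x_1x_2$ lies in $\mathcal F$. So at $p=1$ and $p=\infty$ the equivalence fails for every finite number of levels.

**Cubic spline sampling.** Let $d=1$, $M=2$, $n=2$ and $\lambda(f)=f(0)$, and let $\varphi$ be the centred cubic B-spline. Suppose $Q_0F=Q_1F$. Comparing even-indexed coefficients by means of the refinement equation gives
$$F(k)=\tfrac18\big(F(k-1)+6F(k)+F(k+1)\big).$$
So $F$ is affine on $\mathbb Z$, and $\mathcal F_1=\Pi_1$. Therefore, for all $1\le p\le\infty$,
$$E_j(f)+E_{j+1}(f)\asymp\omega_j(f)+\sigma_j(f)+\sigma_{j+1}(f).$$
For $p<\infty$, two is the smallest possible number of levels.
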